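# Maximal cluster size and long-period ground states in the large-spin Heisenberg diamond chain

Claude

*Autonomous unpublished manuscript*

> We classify the cluster phases of the spin-$S$ Heisenberg diamond chain for all sufficiently large $S$, over the whole range of the exchange ratio $\lambda$. Besides the dimer-monomer phase there are exactly five, with clusters of 4, 7, 10, 13 and 16 spins. We give their boundaries and their asymptotic widths. This answers a question of Niggemann, Uimin and Zittartz, and shows that the infinite sequence predicted by spin-wave theory is not approached even as $S\to\infty$. The period of the ground state, in contrast, is unbounded: we prove that every integer occurs as the period of a dimer-free phase once $S$ is large enough.

Frustration can break the ground state of a quantum antiferromagnet into finite pieces that are not entangled with one another. In the Majumdar-Ghosh chain the pieces are singlet pairs [1]. In the diamond chain they can be larger clusters, whose size is selected by quantum fluctuations [2].

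Two lengths characterize such ground states: the size of a cluster and the spatial period. In this paper we show that they behave very differently as the spin grows. The cluster size stops at 16 spins (proposition 1), while the period takes arbitrarily large values (proposition 2).

We consider the open chain of $N$ diamonds,

$$
H=\sum_{i=1}^{N}\Big[(\mathbf S_i+\mathbf S_{i+1})\cdot(\mathbf T_i^{(1)}+\mathbf T_i^{(2)})+\lambda\,\mathbf T_i^{(1)}\cdot\mathbf T_i^{(2)}\Big],\tag{1}
$$

in which every spin has magnitude $S$. The magnitude $T_i$ of $\mathbf T_i=\mathbf T_i^{(1)}+\mathbf T_i^{(2)}$ is conserved, and we always take ground states with definite $\{T_i\}$. Up to a constant, which we drop,

$$
H=\tilde H+\frac{\lambda}{2}\sum_iT_i(T_i+1),\qquad \tilde H=\sum_i\mathbf T_i\cdot(\mathbf S_i+\mathbf S_{i+1}).\tag{2}
$$

A *dimer*, $T_i=0$, cuts the chain. A piece consisting of $n$ diamonds with $T_i=1$ is an *$n$-cluster* and has $3n+1$ spins. Let $\tilde E_n$ be the lowest eigenvalue of $\tilde H$ on it, with $\tilde E_0=0$. The alternating array of $n$-clusters and dimers is called the DC$n$ state.

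Takano, Kubo and Sakamoto [2] proved for every $S$ that DC0 (dimer-monomer) is the ground state for $\lambda>2S+1$. They also proved that DC1 (tetramer-dimer) is the ground state in an interval $\lambda_{\rm C1}<\lambda<2S+1$, with the bound $\lambda_{\rm C1}\le 2S+1-\delta$, where $\delta=\tilde E_2-2\tilde E_1>0$. The theorem was later carried over to a mixed-spin chain [3]. To our knowledge, the larger clusters have been found only numerically. The sequence ends at DC1 for $S=1/2$ and at DC3 for $S=1$ [2]. Hida and Takano [4] completed the numerical phase diagram for $S=1$, which includes a dimer-free phase of period two, and left larger $S$ open.

Niggemann, Uimin and Zittartz [5] computed the energies $\tilde E_n$ for $S=3/2$ and $2$, and found that the sequence ends at DC4. They noted that spin-wave theory gives an infinite sequence instead, and left undecided whether the last cluster size stays finite as $S$ increases. Infinite sequences have been reported in modified diamond chains [6].

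We start from two results of [2]. The lowest energy of one diamond with given $T$ is

$$
\varepsilon(T)=\tfrac{\lambda}{2}T(T+1)-(2S+1)T.\tag{3}
$$

A diamond with $\varepsilon(T_i)>0$ can be replaced by a dimer with a gain in energy. Hence, in a ground state,

$$
T_i\ge1\quad\Longrightarrow\quad\lambda\le\frac{2(2S+1)}{T_i+1}.\tag{4}
$$

Our first lemma excludes dimers from most of the phase diagram.

***Lemma 1.*** *If $S>10$ and $\lambda<2S-2$, no ground state contains a dimer.*

*proof* Suppose that $T_i=0$ in a ground state, and put $T_0=T_{N+1}=0$. Take a ground state of the part to the left of the dimer. Measure its end spin $\mathbf S_i$ in the overcomplete family of spin coherent states, leaving it in the state found.

On average this multiplies $\mathbf S_i$ by $S/(S+1)$ in expectation values, because the two coherent-state symbols of $\mathbf S$ are $S\boldsymbol\Omega$ and $(S+1)\boldsymbol\Omega$ [7]. Since $\mathbf T_{i-1}\cdot\mathbf S_i\ge-T_{i-1}(S+1)$, the mean energy rises by at most $T_{i-1}$. Choose an outcome whose energy does not exceed the mean, and rotate the left part so that $S_i^z=S$. Treat the right part in the same way.

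Now replace the dimer by the state with $T_i=t\ge1$ and $T_i^z=-t$. With $T=\max(T_{i-1},T_{i+1})$, the total change of energy is at most

$$
2T-2St+\tfrac{\lambda}{2}t(t+1).
$$

If $T\le1$, this is negative for $t=1$. If $T\ge2$, take $t=\lfloor T/2\rfloor$, so that $T\le3t$ and $(t+1)/(T+1)\le2/3$. By (4) the change is then at most $t(20-2S)/3<0$. Either case is a contradiction. QED

When $\lambda$ is of order $S$, (4) bounds the $T_i$ independently of $S$. We can then expand in $1/S$, uniformly in the length of the chain. Below, $C$ and $c$ denote positive constants independent of $S$, $N$ and $\lambda$.

***Lemma 2.*** *Fix $T_*\ge1$. For all sufficiently large $S$ and all $N$, the lowest energy for a given sequence with $T_i\le T_*$ is*

$$
E=\sum_i\varepsilon(T_i)+\sum_{i<j}\Delta(T_i,\dots,T_j),\qquad|\Delta(T_1,\dots,T_n)|\le S\,(C/S)^{2n-2}.\tag{5}
$$

*Here $C$ depends only on $T_*$. The function $\Delta$ is independent of $N$ and $\lambda$, and vanishes if any argument is zero.*

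*proof* Since dimers cut the chain, we may assume that all $T_i\ge1$. View $\tilde H$ as a linear chain with sites $x$ and magnitudes $j_x$. Let $n_x=S-S^z$ on the $S$-sites and $n_x=T+T^z$ on the $T$-sites, and put $\mathcal N=\sum_xn_x$. Define

$$
a_x^\dagger|n\rangle=\sqrt{(n+1)\big(1-n/(2j_x)\big)}\;|n+1\rangle .
$$

By the Lieb-Mattis theorem [8], the lowest level of $\tilde H$ has total spin $(N+1)S-\sum_i T_i$. It therefore occurs in the sector where the $S$-sites and the $T$-sites contribute equally to $\mathcal N$. After reversing the sign of $T^\pm$, we have in this sector the exact identity

$$
\tilde H=-2S\sum_iT_i+SK,\qquad K=\mathcal N-\sum_bV_b,
$$

$$
V_b=\zeta_b\sqrt{T_b}\,(a_x^\dagger a_y^\dagger+a_xa_y)+\zeta_b^2\,n_x(n_y-T_b),\qquad\zeta_b=S^{-1/2}.\tag{6}
$$

The bond $b$ joins an $S$-site $x$ to a $T$-site $y$ of magnitude $T_b$.

We now let $K$ act on the whole space and treat the $\zeta_b$ as independent complex numbers with $|\zeta_b|\le r\le1$. We use the Kirkwood-Thomas method in the fixed-point form of Datta and Kennedy and of Yarotsky [9], with a norm that makes the estimates uniform in $S$.

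For an occupation configuration $\alpha$, write $|\alpha|=\sum_x\alpha_x$ and $\alpha(b)=\alpha_x+\alpha_y$. In the occupation basis, $V_b|\alpha\rangle$ has $\ell^1$ norm at most $2T_*r\,(1+\alpha(b))$. For $\alpha\ne0$ define

$$
R_\alpha=\prod_{x:\alpha_x>0}|\alpha_x\rangle\langle0|_x,\qquad \hat v=\sum_{\alpha\neq0} v_\alpha R_\alpha,\qquad\|v\|=\max_x\sum_{\alpha:\alpha_x>0}|\alpha|\,|v_\alpha| .
$$

The $R_\alpha$ commute, a product of two with overlapping supports vanishes, and $[\mathcal N,R_\alpha]=|\alpha|R_\alpha$. Hence $e^{\hat v}|0\rangle$ is an eigenvector of $K$ if

$$
v_\alpha=F(v)_\alpha\equiv|\alpha|^{-1}\sum_b\langle\alpha|e^{-\hat v}V_be^{\hat v}|0\rangle,
$$

and its eigenvalue is then $\mathcal E=-\sum_b\langle0|e^{-\hat v}V_be^{\hat v}|0\rangle$.

For given $b$, the $R_\alpha$ with $\alpha(b)=0$ cancel between the two exponentials, and any product of three of the others vanishes. So $F$ is a sum of nine multilinear maps of degree $k\le4$, built from the vectors

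$$
R_{\alpha^1}\cdots R_{\alpha^l}V_bR_{\alpha^{l+1}}\cdots R_{\alpha^k}|0\rangle .
$$

Such a vector has $\ell^1$ norm at most $2T_*r\prod_i2\alpha^i(b)$. It excites a site $x$ only if $x\in b$ or some $\alpha^i_x>0$. Moreover

$$
\sum_\alpha\alpha(b)|v_\alpha|\le2\|v\|,\qquad\sum_{\alpha:\alpha_x>0}\sum_b\alpha(b)|v_\alpha|\le2\|v\| .
$$

Each multilinear map therefore has norm at most $2T_*r(k+2)4^k$. For a small $r$ depending only on $T_*$, $F$ is a contraction of the unit ball. Its iterates converge uniformly, so $\mathcal E$ is analytic in the polydisc. The same estimates give $|\mathcal E|\le C\ell$ when only $\ell$ of the $\zeta_b$ are nonzero.

The eigenvector has a component along $|0\rangle$, so $\mathcal E$ is an eigenvalue in our sector. Let all $\zeta_b$ equal $\zeta\in[0,r)$. The lowest eigenvalue in the sector is simple, evidently for $\zeta=0$ and by the Perron-Frobenius theorem for $\zeta>0$. It equals $\mathcal E$ at $\zeta=0$, and hence throughout by continuity.

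Near the origin $\mathcal E$ is the only eigenvalue of $K$ close to zero. This gives two properties of its Taylor series. First, it is even in each $\zeta_b$, because conjugation by the parity of the occupation to the left of $b$ reverses $\zeta_b$. Second, at $\zeta_b=0$ it is the sum of a left and a right part. So the bonds occurring in any monomial form an interval.

Let $W(I)$ be the sum of the monomials containing exactly the $\ell$ bonds of an interval $I$. It depends only on the spins in $I$. For $S\ge2/r^2$, Cauchy's estimate gives

$$
|W(I)|\le C\ell\Big(\sum_{m\ge1}(r^2S)^{-m}\Big)^{\ell}\le C\ell\Big(\frac{2}{r^2S}\Big)^{\ell}.\tag{7}
$$

The intervals whose only $T$-site is $T_i$ are those of an isolated diamond. Together with the other one-diamond terms they give $\varepsilon(T_i)$. For $n\ge2$, four intervals have precisely the $T$-sites $T_1,\dots,T_n$, and their lengths are $2n-2$, $2n-1$, $2n-1$ and $2n$. Define $\Delta(T_1,\dots,T_n)$ as $S$ times the sum of their $W(I)$. Then (5) follows from (7). QED

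The phase diagram depends on the signs of the $\Delta$'s, so we need their leading terms. Let $\theta$ be the step function and $\delta(s)$ the delta function, and put

$$
G(s)=\theta(s)e^{-s},\qquad g(s)=sG(s),\qquad f(s)=G(s)-\delta(s),
$$

$$
Q_T(s,s')=T\,g(s+s')\,\big[T-\theta(s)\theta(s')+\delta(s)+\delta(s')\big].
$$

***Lemma 3.*** *For fixed $n\ge2$ and fixed $T_1,\dots,T_n\ge1$,*

$$
\Delta(T_1,\dots,T_n)=T_1T_n\,\Gamma(T_2,\dots,T_{n-1})\,S^{3-2n}+O(S^{2-2n}),
$$

$$
\Gamma=-\int f(s_1')\,f(s_n)\prod_{i=2}^{n-1}Q_{T_i}(s_i,s_i')\prod_{i=1}^{n-1}g(s_i'+s_{i+1}),\tag{8}
$$

*where all $2n-2$ variables are integrated over the real line.*

*proof* By the Cauchy estimate, only the monomial $\prod_{b\in I}\zeta_b^2$ of the shortest interval contributes at this order. For a fixed chain let $Z=\langle0|e^{-\beta K}|0\rangle$. As $\beta\to\infty$, $-\beta^{-1}\log Z$ tends to $\mathcal E$ uniformly near the origin, so its Taylor coefficients converge.

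Expand $Z$ in the Dyson series about $\mathcal N$. In a nonzero term each bond creates as many pairs as it annihilates, as one sees by induction from an end of the chain. At order $\zeta_b^2$ the bond $b$ thus inserts

$$
T_b\iint d\tau\,ds\,(a_xa_y)(\tau+s)\,(a_x^\dagger a_y^\dagger)(\tau)+\int d\tau\,[n_x(n_y-T_b)](\tau)\tag{9}
$$

into a time-ordered vacuum expectation. We call $s$ the delay, and assign $s=0$ to the second term.

The expectation factorizes over sites. At each site shared by two inserted bonds, write the factor as the product of the two separate expectations plus a truncated part. Let $\kappa(I)$ be the integral with truncated parts at all inner sites of $I$. Modulo the $\zeta_b^4$, summing over the choices gives

$$
Z=\exp\sum_I\kappa(I)\prod_{b\in I}\zeta_b^2 .
$$

The required coefficient is therefore $-\lim\kappa(I)/\beta$.

Consider an inner site of magnitude $j$, with creations at $\tau,\tau'$ and annihilations at $\tau+s,\tau'+s'$. The expectation is $e^{-s-s'}$ if the occupation runs through $0,1,0,1,0$. It is $(2-1/j)e^{-s-s'}$ if the occupation runs through $0,1,2,1,0$, and zero otherwise. Subtracting $G(s)G(s')$ leaves

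$$
G(\tau+s-\tau')\,G(\tau'+s'-\tau)\,[1-\theta(s)\theta(s')/j].
$$

Its integral over $\tau'-\tau$ is $g(s+s')[1-\theta(s)\theta(s')/j]$. If the first pair is replaced by the number operator at time $\tau$, the truncated part is $e^{-s'}$ for $\tau'<\tau<\tau'+s'$, which integrates to $g(s')$. Two number operators give $0=g(0)$. The constant $-T_b$ drops out of truncated parts.

An inner $S$-site therefore contributes $g(s+s')[1+O(1/S)]$. Including the weights in (9), an inner $T$-site contributes $Q_T$, and an end site contributes $TG(s)-T\delta(s)=Tf(s)$. The integrals over time differences converge absolutely, and the common time gives the factor $\beta$. QED

We write $\Delta_n$ for $\Delta(1,\dots,1)$ with $n$ arguments. By (5),

$$
\tilde E_n=-(2S+1)n+\sum_{k=2}^n(n+1-k)\Delta_k,\tag{10}
$$

so $\Delta_n=\tilde E_n-2\tilde E_{n-1}+\tilde E_{n-2}$. The next lemma shows that this second difference first changes sign at $n=7$.

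***Lemma 4.*** *We have $\Delta_n=\gamma_n(4S)^{3-2n}+O(S^{2-2n})$, where*

$$
(\gamma_2,\dots,\gamma_7)=(1,\ 4,\ 23,\ 128,\ 322,\ -8584).\tag{11}
$$

*proof* Label a variable in (8) by $+$ if it is positive and by $-$ otherwise, so that the delta functions count as $-$. The factor $Q_1$ forces $(s_i,s_i')$ to be of type $(-,+)$ or $(+,-)$. The factor $g(s_i'+s_{i+1})$ forbids two labels $-$ across an $S$-site.

Integrating out an inner $-$ variable, which lies between two $+$ variables, produces the symmetric kernel

$$
M(s,s')=\int_0^\infty g(s-u)\,g(s'-u)\,du+g(s)g(s'),\qquad s,s'>0 .
$$

Put $m=n-2$ and let $\langle\,,\rangle$ be the scalar product on $(0,\infty)$. If one factor $f$ contributes its delta function, all labels are forced and the other end is $+$. Each of these two cases adds $\langle g,M^mG\rangle$ to $\Gamma$.

Otherwise both ends are $+$. Then $l$ pairs of type $(-,+)$ are followed by $m-l$ pairs of type $(+,-)$, for some $0\le l\le m$. At the junction both variables are positive, and $g(s+s')=g(s)G(s')+G(s)g(s')$. Hence

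$$
\Gamma=2\langle g,M^mG\rangle-2\sum_{l=0}^m\langle G,M^lG\rangle\langle g,M^{m-l}G\rangle .
$$

Let $\phi_j(s)=(2s)^je^{-s}/j!$, so that $G=\phi_0$ and $g=\phi_1/2$ on $(0,\infty)$. Elementary integration gives

$$
\int_0^\infty g(s-u)\phi_j(s)\,ds=\tfrac14\sum_{i=0}^j(j-i+1)\phi_i(u),\qquad\int_0^\infty g(s-u)\phi_i(u)\,du=\tfrac14\phi_{i+2}(s).
$$

Therefore

$$
16M\phi_j=2(j+1)\phi_1+\sum_{i=0}^j(j-i+1)\phi_{i+2}.\tag{12}
$$

Also $\langle G,\phi_j\rangle=1/2$ and $\langle g,\phi_j\rangle=(j+1)/4$. Write $(16M)^mG=\sum_jz_j\phi_j$, and put $A_m=\sum_jz_j$ and $B_m=\sum_j(j+1)z_j$. Then

$$
\gamma_{m+2}=4^{2m+1}\Gamma=2B_m-\sum_{l=0}^mA_lB_{m-l}.
$$

The integer recursion (12) gives

| $m$ | $z_0,z_1,\dots$ | $A_m$ | $B_m$ |
|---|---|---|---|
| 0 | 1 | 1 | 1 |
| 1 | 0, 2, 1 | 3 | 7 |
| 2 | 0, 14, 7, 4, 1 | 26 | 70 |
| 3 | 0, 140, 70, 44, 18, 6, 1 | 279 | 799 |
| 4 | 0, 1598, 799, 520, 241, 102, 33, 8, 1 | 3302 | 9794 |
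| 5 | 0, 19588, 9794, 6492, 3190, 1486, 581, 196, 52, 10, 1 | 41390 | 125606 |

Substitution yields (11). In particular,

$$
\gamma_6=9794-2397-1820-1953-3302=322,
$$

$$
\gamma_7=125606-29382-20774-19530-23114-41390=-8584 .
$$

QED

We can now classify the cluster phases. Let $\tilde e_\infty=\lim\tilde E_n/n$, and define

$$
\lambda_n=(n+1)\tilde E_{n-1}-n\tilde E_n\quad(1\le n\le5),\qquad\lambda_6=\tilde E_5-6\tilde e_\infty .
$$

***Proposition 1.*** *There is an $S_0$ such that, for every $S\ge S_0$, we have $2S+1=\lambda_1>\lambda_2>\dots>\lambda_6$ and the following hold.*

*(a) If $\lambda_{n+1}<\lambda<\lambda_n$ with $1\le n\le5$, every ground state consists of $n$-clusters separated by single dimers, apart from a number of diamonds bounded independently of $N$.*

*(b) If $\lambda<\lambda_6$ and $N$ is large enough, no ground state contains a dimer.*

*(c) Up to factors $1+O(1/S)$, the widths of the phases DC1, …, DC5 are*

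$$
\frac{2}{4S},\quad\frac{12}{(4S)^3},\quad\frac{92}{(4S)^5},\quad\frac{640}{(4S)^7},\quad\frac{1932}{(4S)^9}.
$$

*proof* By lemma 1 we may assume $\lambda\ge2S-2$. Then (4) forces $T_i\le1$. A configuration is thus a list of cluster sizes $n_j\ge0$ with $\sum_j(n_j+1)=N+1$. Its energy is $\sum_j(n_j+1)e_{n_j}$, where $e_n=(\tilde E_n+n\lambda)/(n+1)$ as in [2].

Put $\mu=2S+1-\lambda$ and $e_\infty=\tilde e_\infty+\lambda$. Equation (10) gives

$$
(n+1)(e_n-e_\infty)=\mu-m_n,\qquad m_n=\sum_{k\ge2}\min(k,n+1)\,\Delta_k .\tag{13}
$$

It also gives $\lambda_n=2S+1-\sum_{k=2}^nk\Delta_k$ for $n\le5$, and $\lambda_6=2S+1-m_5$. Hence

$$
\lambda_n-\lambda_{n+1}=(n+1)\Delta_{n+1}\quad(n\le4),\qquad\lambda_5-\lambda_6=6\sum_{k\ge6}\Delta_k .
$$

Lemmas 2 and 4 now give the ordering and (c).

The same lemmas show that $m_n-m_{n-1}=\sum_{k>n}\Delta_k>0$ for $1\le n\le5$. For $n\ge6$ they give

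$$
m_n-m_5=\Delta_7+O(S^{-13})<0,
$$

where the error is uniform in $n$ by (5). So $m_n$ has its unique maximum at $n=5$.

Let $\lambda>\lambda_6$, that is, $\mu<m_5$. For every $n\ge6$, (13) implies

$$
e_n-e_\infty>\frac{\mu-m_5}{7}>\frac{\mu-m_5}{6}=e_5-e_\infty .
$$

For $1\le n\le5$ we have $n(n+1)(e_n-e_{n-1})=\lambda-\lambda_n$. Thus, for $\lambda_{n+1}<\lambda<\lambda_n$, all other $e_k$ exceed $e_n$ by at least some $\eta>0$. A configuration with $L$ of its $S$-sites outside $n$-clusters has energy at least $(N+1)e_n+\eta L$. Filling the chain with $n$-clusters and one shorter remainder gives $(N+1)e_n$ plus a bounded term. So $L$ is bounded in a ground state, which proves (a).

Let $\lambda<\lambda_6$. By (13) the energy is $(N+1)e_\infty+\sum_j(\mu-m_{n_j})$, and each term of the sum is at least $\mu-m_5>0$. The dimer-free chain has the single term $\mu-m_N$. A ground state therefore has a bounded number of clusters, and the size of the largest diverges with $N$. Since $m_n$ converges, the term of that cluster is $\mu-m_N+o(1)$. For large $N$, any further cluster would raise the energy above that of the dimer-free chain. QED

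***Remark.*** The lower boundary of the tetramer-dimer phase is thus exactly $\lambda_{\rm C1}=2S+1-2\delta$ for $S\ge S_0$. The phase is twice as wide as the interval proved in [2]. The interaction between cluster ends studied in [5] is $m_\infty-m_n$, where $m_\infty=\lim m_n$. Its minimum stays at $n=5$ for all $S\ge S_0$, which settles the question raised there.

We turn to the dimer-free region. We say that a periodic sequence $\{T_i\}$ is the *ground-state pattern* if, as $N\to\infty$, the frequency of every finite word in any ground state tends to its frequency in that sequence. The patterns below are the most uniform arrangements familiar from repulsive lattice gases [10]. Our use of a hierarchy of rapidly decreasing interactions follows the idea of Lemberger's work on the Falicov-Kimball model [11].

***Proposition 2.*** *(a) Fix an integer $t\ge1$. There is a $C$ such that, for large $S$, every ground state has all $T_i=t$ when*

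$$
\frac{2S+1}{t+1}+\frac CS<\lambda<\frac{2S+1}{t}-\frac CS .
$$

*(b) Let $p/q\in(0,1)$ be in lowest terms. For each fixed integer $t\ge t_0(q)$ and all sufficiently large $S$, the sequence*

$$
T_i=t+\lfloor(i+1)p/q\rfloor-\lfloor ip/q\rfloor,\tag{14}
$$

*of period $q$, is the ground-state pattern on an interval of $\lambda$. This interval has length at least $cS^{3-2q}$ and lies within $O(1/S)$ of $(2S+1)/(t+1)$.*

*proof* Constants may now depend on $t$ and $q$. For $\lambda\ge(2S+1)/(t+2)$, (4) gives $T_i\le2t+3$, so lemma 2 applies. Changing one $T_i$ alters the second sum in (5) by at most $C/S$, whereas

$$
\varepsilon(T+1)-\varepsilon(T)=(T+1)\lambda-(2S+1).
$$

This proves (a). Now put $\mu=2S+1-(t+1)\lambda$. For $|\mu|\le1$ the same comparison shows that $T_i=t+\sigma_i$ with $\sigma_i\in\{0,1\}$. We regard $\Delta$ as a function of binary words.

For a word $w$ of length $k-2$, lemma 3 gives

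$$
D_w\equiv\Delta(1w1)-\Delta(1w0)-\Delta(0w1)+\Delta(0w0)=\Gamma(w)S^{3-2k}+O(S^{2-2k}).
$$

By (8), $\Gamma$ is a polynomial of degree two in each inner $T_i$. Its top coefficient is obtained by replacing each $Q_T$ by $g(s+s')$. The Fourier transforms of $f$ and $g$ are $i\omega/(1-i\omega)$ and $(1-i\omega)^{-2}$, so this coefficient equals

$$
\frac1{2\pi}\int_{-\infty}^{\infty}\frac{\omega^2\,d\omega}{(1+\omega^2)^{2k-2}}>0 .\tag{15}
$$

We can therefore choose $t_0(q)$ so that $\Gamma(w)>0$ whenever $t\ge t_0(q)$ and $k\le q$. For these words $D_w\ge cS^{3-2k}$.

Let $\nu$ be a translation-invariant probability measure on binary sequences, with density $\rho$. Let $U_k(\nu)$ be its average of $\Delta$ over words of length $k$. Up to a constant, the energy per diamond is

$$
e(\nu)=-\mu\rho+\sum_{k\ge2}U_k(\nu).
$$

The interactions decay exponentially, so every limit of ground-state word frequencies minimizes $e$.

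Let $\nu_\rho$ be the law of $\sigma_i=\lfloor(i+1)\rho+\varphi\rfloor-\lfloor i\rho+\varphi\rfloor$, with $\varphi$ uniform in $[0,1)$. We must show that $\nu_*=\nu_{p/q}$ is the only minimizer. Since $e$ is affine in $\nu$, we may mix a competitor with $\nu_*$ and assume that $\rho$ is close to $p/q$. Let $d_k$ denote the $\ell^1$ distance between two distributions of words of length $k$.

We first compare $\nu$ with $\nu_\rho$. Put

$$
L_w=\nu(1w)-\nu(w0),\qquad y_w=\min\{\nu(0w0),\nu(1w1)\},\qquad Y_k=\sum_{|w|=k-2}y_w .
$$

Translation invariance gives $\nu(1w1)-\nu(0w0)=L_w$. Writing $(\cdot)_+$ for the positive part, we have

$$
\begin{aligned}
\nu(1w1)&=(L_w)_++y_w,&\quad\nu(0w0)&=\nu(1w1)-L_w,\\
\nu(1w0)&=\nu(1w)-\nu(1w1),&\quad\nu(0w1)&=\nu(w1)-\nu(1w1).
\end{aligned}\tag{16}
$$

Thus $U_k$ equals $\sum_wD_w[(L_w)_++y_w]$ plus a linear function of the probabilities of words of length $k-1$, with coefficients $O(S^{3-2k})$.

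Under $\nu_\rho$ the numbers of 1's in two words of equal length differ by at most one, so all its $y_w$ vanish. Induction on $k$ in (16) then gives, for $k\le q$,

$$
d_k(\nu,\nu_\rho)\le C\sum_{j\le k}Y_j,\qquad U_k(\nu)-U_k(\nu_\rho)\ge S^{3-2k}\Big(cY_k-C\sum_{j<k}Y_j\Big).\tag{17}
$$

Next consider $P(\rho)=\sum_{k=2}^qU_k(\nu_\rho)$. The probabilities of words shorter than $q$ are sums of arcs cut out of the circle by the points $-j\rho \bmod 1$, $0\le j<q$. These points are distinct at $\rho=p/q$, so those probabilities are affine in $\rho$ nearby. By (16), $P$ is an affine function plus $\sum_{|w|=q-2}D_w\nu_\rho(1w1)$, and each $\nu_\rho(1w1)$ is convex and piecewise affine.

The sum of the $\nu_\rho(1w1)$ is the overlap of two arcs of length $\rho$ displaced by $(q-1)\rho$. With $\xi=q\rho-p$, it equals $\xi_++(2\rho-1-\xi)_+$. Its slope jumps by at least $q$ at $p/q$, so the slope of $P$ jumps by at least $q\min D_w$. Both one-sided slopes of $P$ are $O(1/S)$. For $\mu$ in the middle half of the interval between them,

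$$
P(\rho)-P(p/q)-\mu(\rho-p/q)\ge cS^{3-2q}\,|\rho-p/q| .\tag{18}
$$

It remains to bound the terms with $k>q$. Every word of length $q$ allowed by $\nu_*$ has exactly $p$ ones. A longer word whose subwords of length $q$ are all allowed is therefore the periodic extension of its first $q$ letters. The other words of length $k$ have total $\nu$-probability at most $k\,d_q(\nu,\nu_*)$. Hence $d_k(\nu,\nu_*)\le(2k+1)\,d_q(\nu,\nu_*)$. By (5) and (17),

$$
\sum_{k>q}|U_k(\nu)-U_k(\nu_*)|\le CS^{1-2q}d_q(\nu,\nu_*),\qquad d_q(\nu,\nu_*)\le C\Big(|\rho-p/q|+\sum_{j\le q}Y_j\Big).\tag{19}
$$

When (17), (18) and (19) are combined, every negative term is smaller by a factor $O(S^{-2})$ than a positive term in the same variable. For large $S$ we obtain

$$
e(\nu)-e(\nu_*)\ge cS^{3-2q}\Big(|\rho-p/q|+\sum_{j\le q}Y_j\Big).
$$

The right side vanishes only if $d_q(\nu,\nu_*)=0$, and then $\nu=\nu_*$. QED

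For periods two and three one may take $t_0=1$. For $k=2$ we have $\Gamma=1/4$ by lemma 4. For $k=3$, integrating out an end variable in (8) gives the function

$$
\psi(s)=\tfrac14e^{s}\quad(s\le0),\qquad\psi(s)=\tfrac14(1-2s)e^{-s}\quad(s>0).
$$

The $(+,+)$ region contributes nothing, since $\langle G,\psi\rangle=0$. For $u\ge0$ we have $\int_0^\infty g(s-u)\psi(s)\,ds=-(1+2u)e^{-u}/16$, so the two mixed regions give

$$
\Gamma(T)=\frac{T(T+1)}{32}>0 .
$$

Thus the patterns $(1,1,2)$, $(1,2)$ and $(1,2,2)$ all occur for large $S$. The second was found numerically for $S=1$ in [4]. Patterns of the form $(1,2,\dots,2)$ were suggested in [5], and $(1,1,2)$ lies outside that family.

In summary, the diamond chain with large spin has exactly five cluster phases besides the dimer-monomer phase, while its total number of phases diverges with $S$. By the Lieb-Mattis theorem the phase (14) has magnetization $S-t-p/q$ per diamond, so any given rational fractional part is realized once $S$ is large. Keeping only the $T^2$ term of $Q_T$ would make every leading coefficient positive, by (15), in line with the spin-wave prediction of [5]. The terms linear in $T$ end the cluster sequence, and they survive as $S\to\infty$ because the composite spins in a cluster keep magnitude one.

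We have not evaluated $S_0$, and our estimates would give a very large value. The numerical results of [5] indicate that the true threshold exceeds 2. Its value remains open, as do the ground-state patterns for $0<\lambda\ll S$ and the question whether the number of phases is finite at each fixed $S$.
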